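# Parking Functions and Conditional Uniformity for Multivariate, Transient, and Nonlinear Hawkes Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daw showed that, given the size of a univariate linear Hawkes cluster, its compensator points can be built from a uniformly random parking function and independent uniform variables. We determine how far this decomposition extends. For any marked point process with positive intensity, a weighted parking function decomposition holds if and only if the terminal compensator depends only on the marks of the events, and not on their times. Every multivariate or marked linear Hawkes cluster has such a decomposition, with no stability or positivity assumption, and its compensator points determine its epochs. On a finite horizon, we find the essentially unique time change that makes the epochs conditionally uniform. No time change gives a nontrivial parking function there, but the original decomposition holds asymptotically in total variation exactly when a cluster of the given size is likely to end before the horizon. Finally, for two broad classes of univariate nonlinear Hawkes clusters, conditional uniformity forces a linear link, apart from one explicit periodic family with exponential kernel.

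**Key words:** Hawkes processes, parking functions, conditional uniformity, mutual excitation, compensators, time change, spanning trees

## 1. Introduction

The events of a Hawkes process come in families: an initial event triggers others, which trigger others in turn (Hawkes 1971, Hawkes and Oakes 1974). Branching theory describes the size of such a cluster, but its timing is harder to reach. Daw (2024, Theorem 1) found a combinatorial description. Take a univariate linear cluster whose kernel has integral $\rho<1$, and suppose that $k$ events follow the initial one. Then the values of the compensator at these events satisfy

$$
(\Lambda_1,\dots,\Lambda_k)\stackrel{\mathsf D}{=}\rho\cdot\mathrm{sort}(\pi-U), \tag{1}
$$

where $\pi$ is a uniformly random parking function of length $k$ and $U$ is an independent vector of i.i.d. standard uniforms.

This connection has since been developed further. Daw and Yom-Tov (2024) obtain decompositions in real time, for a two-sided service model and for univariate marked clusters, in which a parking function or weighted Dyck path records the family tree. Daw and Goel (2026) use this structure to compute the mean duration for the exponential kernel.

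To our knowledge, two problems posed in the conclusion of Daw (2024) have remained open. The first concerns mutually exciting processes. Daw observes that his uniformity argument has multivariate analogs, but that the compensator equations might not determine the epochs. The second is to condition on the number of events by a finite time, where the compensator points are no longer uniform. We address both problems, and we also characterize the point processes that have a decomposition like (1).

Several of our tools have earlier forms. We recover the epochs by letting compensators race toward thresholds, as in the time change representation of Kurtz (1980) and the epidemic construction of Sellke (1983). Rescaling time separately at each mark appears in Schoenberg (1999). Our finite-horizon time change is a ratio of densities in the manner of Papangelou (1974). Conditional uniformity under a *deterministic* time change is the classical order statistic property (Feigin 1979).

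The regions that we meet also have a combinatorial history. With one type they are, after sorting, the polytopes of Stanley and Pitman (2002). In the linear case they are continuous versions of the $G$-parking functions of Postnikov and Shapiro (2004), and regions of this kind occur in the avalanche models of Gabrielov (1993). Khare et al. (2014) study related multidimensional parking functions. Our partition into boxes follows the idea of the search bijections of Chebikin and Pylyavskyy (2005) and the live-edge argument of Kempe et al. (2003).

The paper is organized as follows. Section 2 sets out the model. Section 3 inverts the compensator transform for arbitrary marks (Lemma 2). Section 4 proves our main result, a weighted parking function decomposition together with its converse (Theorem 1), and specializes it to linear Hawkes clusters (Corollary 1). Section 5 treats finite horizons, both exactly (Theorem 2) and in total variation (Theorem 3). Section 6 classifies the nonlinear links for which (1) holds (Theorem 4). Section 7 gives an exact sampler, and Section 8 concludes.

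## 2. Model, Scope, and Preliminaries

### 2.1. Marked Point Processes and Hawkes Clusters

Fix a horizon $T\in(0,\infty]$ and a standard Borel mark space $\mathbb M$ with a $\sigma$-finite measure $\nu$. A $d$-variate process has $\mathbb M=\{1,\dots,d\}$ with counting measure, and an unmarked process has $d=1$. A *history* $h$ is a finite subset of $(0,T)\times\mathbb M$ with distinct times. We write $h_t$ for its part strictly before time $t$.

**Definition 1 (Clock).** A *clock* is a measurable function $\gamma(t,y\mid h)\in[0,\infty)$ such that $\gamma(t,y\mid h)=\gamma(t,y\mid h_t)$ and $\Gamma(t,y\mid h)=\int_0^t\gamma(s,y\mid h)\,ds$ is finite for $t<T$.

We study a point process whose conditional intensity, with respect to $dt\,\nu(dy)$, is a clock $\lambda$. Its integral $\Lambda$ is the compensator. We assume that the terminal compensator and its total,

$$
\Theta(y\mid h)=\Lambda(T,y\mid h),\qquad Z(h)=\int\Theta(y\mid h)\,\nu(dy),
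$$

are finite for each history. Let $K\le\infty$ be the number of events in $(0,T)$. An initial event at time $0$ is not counted.

On $\{K=k\}$, label the events by $[k]=\{1,\dots,k\}$ in uniformly random order. Write $A_v$ for their epochs and $Y_v$ for their marks. By the standard likelihood formula (Daley and Vere-Jones 2003, Section 7.3), the pair $(A,Y)$ has on $\{K=k\}$ the density

$$
\frac1{k!}\,e^{-Z(h)}\prod_{v=1}^k\lambda(t_v,y_v\mid h),\qquad h=\{(t_v,y_v):v\in[k]\}. \tag{2}
$$

The *compensator points* are $X_v=\Lambda(A_v,Y_v\mid h)$, where $h$ is the realized history.

The word *conditionally* will mean given $K=k$ and $Y=\mathbf y$, for every $k$ and almost every $\mathbf y$ under the law of $Y$. That law is absolutely continuous with respect to $\nu^k$, and equivalent to it if $\lambda>0$. For a $d$-variate process, this amounts to conditioning on the number of events of each type.

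**Definition 2 (Timing-Free Mass).** A *mass function* is a measurable function $W(y;\mathbf z)\in[0,\infty)$ of a mark $y$ and a finite list of marks $\mathbf z$ that is symmetric in $\mathbf z$ and satisfies $W(y;\mathbf z)\le W(y;\mathbf z,z')$ almost everywhere. The process has *timing-free mass* if, for some mass function $W$ and every $j\ge0$,

$$
\Theta\big(y\mid\{(t_i,z_i):i\le j\}\big)=W(y;z_1,\dots,z_j)\quad\text{almost everywhere.}
$$

The main example is the linear Hawkes process with $T=\infty$:

$$
\lambda(t,y\mid h)=\mu(t,y)+\sum_{(s,z)\in h_t}g(t-s;z,y). \tag{3}
$$

Here $\mu,g\ge0$, and we assume only that $a(y)=\int_0^\infty\mu(t,y)\,dt$ and $\rho(z,y)=\int_0^\infty g(t;z,y)\,dt$ are finite and $\nu$-integrable in $y$. The cluster of an initial event with mark $y_0$ is the case $\mu(t,y)=g(t;y_0,y)$. The mass is timing-free, with $W(y;\mathbf z)=a(y)+\sum_i\rho(z_i,y)$.

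### 2.2. Parking Functions and Trees

**Definition 3 (Parking Function).** A vector $\pi\in[k]^k$ is a *parking function* if its $i$th smallest entry is at most $i$ for each $i$.

There are $(k+1)^{k-1}$ such vectors (see Yan 2015), and we denote their set by $\mathsf{PF}_k$. Let cars $1,\dots,k$ arrive in order, and let car $v$ take the first free space numbered $\pi_v$ or higher. Then $\pi\in\mathsf{PF}_k$ exactly when the cars fill the spaces $1,\dots,k$.

With several types, it will matter where each car parks. Let $\sigma(s)$ be the car in space $s$, put $\sigma(0)=0$, and let $S_s=\{\sigma(1),\dots,\sigma(s)\}$. The following facts are standard.

**Lemma 1.** *For $\pi\in\mathsf{PF}_k$ and $s\in[k]$,*

$$
\sigma(s)=\min\{v\notin S_{s-1}:\pi_v\le s\}. \tag{4}
$$

*Giving each $v$ the parent $\sigma(\pi_v-1)$ is a bijection from $\mathsf{PF}_k$ to the trees on $\{0,\dots,k\}$ rooted at $0$.*

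*Proof.* The cars in (4) are those that reach space $s$, and the first of them takes it. Each parent is the root or occupies an earlier space than its child, so we obtain a tree. By (4), $\sigma(s)$ is the least vertex outside $S_{s-1}$ whose parent lies in $S_{s-1}\cup\{0\}$. The tree therefore determines $\sigma$ and then $\pi$. By Cayley's formula, this injection is onto. ∎

## 3. Conditional Uniformity through a Race of Compensators

Fix a clock $\gamma$ and marks $\mathbf y\in\mathbb M^k$. Given thresholds $x\in(0,\infty)^k$, the *race* begins with $h=\emptyset$. At each step it computes

$$
\theta_v=\inf\{t<T:\Gamma(t,y_v\mid h)>x_v\}
$$

for every label $v$ that has not yet been placed. If all these values are infinite, the race stalls. Otherwise it places the label with the least $\theta_v$, adding $(\theta_v,y_v)$ to $h$.

Let $\mathcal C_\gamma(\mathbf y)$ be the set of $x$ for which all labels are placed, without ties and at increasing times. For such $x$, let $\Psi(x)$ be the resulting vector of times and $h(x)$ the resulting history.

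**Lemma 2.**

*(i) On $\mathcal C_\gamma(\mathbf y)$ we have $\Gamma(\Psi_v(x),y_v\mid h(x))=x_v$ for all $v$. The map $\Psi$ carries Lebesgue measure on $\mathcal C_\gamma(\mathbf y)$ to $\prod_v\gamma(t_v,y_v\mid h)\,d\mathbf t$ on $(0,T)^k$. For almost every $x\notin\mathcal C_\gamma(\mathbf y)$, the race stalls.*

*(ii) If $\gamma>0$, $x\in\mathcal C_\gamma(\mathbf y)$ and $y\in\mathbb M$, then*

$$
\operatorname{ess\,sup}\{z:(x,z)\in\mathcal C_\gamma(\mathbf y,y)\}=\Gamma(T,y\mid h(x)).
$$

*Proof.* (i) For $F(t)=\int_0^tf$ with $f\ge0$, let $F^{\leftarrow}(x)=\inf\{t<T:F(t)>x\}$. By continuity, $F^\leftarrow(x)<t$ exactly when $x<F(t)$. So on $(0,F(T))$, the map $F^\leftarrow$ is a right inverse of $F$ and carries Lebesgue measure to $f(t)\,dt$.

For a list $\mathbf v=(v_1,\dots,v_j)$ of distinct labels, put $h^0=\emptyset$ and define recursively

$$
t_{v_i}=\Gamma(\cdot,y_{v_i}\mid h^{i-1})^{\leftarrow}(x_{v_i}),\qquad h^i=h^{i-1}\cup\{(t_{v_i},y_{v_i})\}.
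$$

Let $D_{\mathbf v}$ be the set of $x$ for which these times are finite and strictly increasing. A clock does not look ahead, so $x_{v_i}=\Gamma(t_{v_i},y_{v_i}\mid h^j)$ on $D_{\mathbf v}$. Change variables in $x_{v_j},\dots,x_{v_1}$ in turn. This carries Lebesgue measure in those coordinates to $\prod_{i\le j}\gamma(t_{v_i},y_{v_i}\mid h^j)\,dt_{v_i}$ on $\{t_{v_1}<\dots<t_{v_j}\}$.

Discard every $x$ that lies in some $D_{\mathbf v}$ and has $x_v=\Gamma(t_{v_j},y_v\mid h^j)$ for some $v$ outside the list. The right side does not involve $x_v$, so by Fubini's theorem we have discarded a null set. For the remaining $x\in D_{\mathbf v}$ and each such $v$, there are two alternatives:

- If $x_v>\Gamma(t_{v_j},y_v\mid h^j)$, then $\theta_v>t_{v_j}$, whether $\theta_v$ is computed from $h^{j-1}$ or from $h^j$.
- If $x_v<\Gamma(t_{v_j},y_v\mid h^j)$, then $\theta_v<t_{v_j}$ in both computations.

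By induction, the race has no ties and produces increasing times. If it follows the list $\mathbf v$, then $x\in D_{\mathbf v}$.

Conversely, let $x\in D_{\mathbf v}$ for a full list. For $l>j$ we have

$$
x_{v_l}=\Gamma(t_{v_l},y_{v_l}\mid h^k)\ge\Gamma(t_{v_j},y_{v_l}\mid h^j).
$$

So the first alternative always holds, and the race follows $\mathbf v$. Up to a null set, $\mathcal C_\gamma(\mathbf y)$ is thus the disjoint union of the $D_{\mathbf v}$ over the $k!$ full lists. Summing over them proves (i).

(ii) Let $z_0=\Gamma(\max_v\Psi_v(x),y\mid h(x))$. Positivity gives $z_0<\Gamma(T,y\mid h(x))$. If $z>z_0$, the new label loses each of the first $k$ steps. It is then placed exactly when $z<\Gamma(T,y\mid h(x))$. ∎

Suppose that $\gamma=\lambda$ or $\gamma>0$, and let $X^\gamma_v=\Gamma(A_v,Y_v\mid h)$. By (2) and Lemma 2(i), the vector $X^\gamma$ has conditional density proportional to

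$$
\mathbf 1\{x\in\mathcal C_\gamma(\mathbf y)\}\;e^{-Z(h(x))}\prod_{v=1}^k\frac{\lambda}{\gamma}\big(\Psi_v(x),y_v\mid h(x)\big), \tag{5}
$$

where the product is read as $1$ if $\gamma=\lambda$. Moreover, $A=\Psi(X^\gamma)$ almost surely. In particular, the compensator points and their marks determine the epochs almost surely, even if the intensity can vanish. This settles the inversion problem raised by Daw (2024).

Given a mass function, write $W_v(S)=W(y_v;(y_u)_{u\in S})$ for $v\notin S$. For almost every $\mathbf y$ this is nondecreasing in $S$. Define

$$
\mathcal R(\mathbf y)=\big\{x\in[0,\infty)^k:\text{ for every }S\subsetneq[k]\text{ there is }v\notin S\text{ with }x_v<W_v(S)\big\}.
$$

This set is *down-closed*: decreasing coordinates within the orthant never leads out of it.

Call an ordering $v_1,\dots,v_k$ of the labels *feasible* if $x_{v_j}<W_{v_j}(\{v_1,\dots,v_{j-1}\})$ for all $j$. Then

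$$
x\in\mathcal R(\mathbf y)\iff x\text{ has a feasible ordering}. \tag{6}
$$

Indeed, a point of $\mathcal R(\mathbf y)$ can be ordered greedily. Conversely, given a feasible ordering and a set $S$, the first $v_j\notin S$ satisfies $x_{v_j}<W_{v_j}(S)$ by monotonicity.

**Lemma 3.** *If the process has timing-free mass, then $X$ is conditionally uniform on $\mathcal R(\mathbf y)$.*

*Proof.* The change of variables in Lemma 2 shows that the race meets a given null set of partial histories only for a null set of $x$. So, for almost every $\mathbf y$ and $x$, once the labels in $S$ have been placed, $\theta_v$ is finite exactly when $x_v<W_v(S)$.

A race that stalls therefore shows that $x\notin\mathcal R(\mathbf y)$, and a race that finishes gives a feasible ordering. Hence $\mathcal C_\lambda(\mathbf y)=\mathcal R(\mathbf y)$ up to a null set. Finally, $Z(h(x))=\int W(y;\mathbf y)\,\nu(dy)$ for almost every $x$, so the density (5) is constant there. ∎

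## 4. Decomposing Clusters through Weighted Parking Functions

We now state our main result. For $\pi\in\mathsf{PF}_k$, with the sets $S_s$ of Section 2.2, put

$$
\overline x_v(\pi)=W_v(S_{\pi_v-1}),\qquad
\underline x_v(\pi)=\begin{cases}W_v(S_{\pi_v-2}),&\pi_v\ge2,\\0,&\pi_v=1.\end{cases}
$$

**Theorem 1.** *Consider the following properties of a marked point process.*

*(a) It has timing-free mass.*

*(b) For some mass function $W$, conditionally,*

$$
(X_v)_{v\in[k]}\stackrel{\mathsf D}{=}\Big(\overline x_v(\pi)-U_v\big(\overline x_v(\pi)-\underline x_v(\pi)\big)\Big)_{v\in[k]},
$$

*where $\pi\in\mathsf{PF}_k$ has probability proportional to $\prod_v(\overline x_v(\pi)-\underline x_v(\pi))$, and the $U_v$ are i.i.d. standard uniforms independent of $\pi$.*

*(c) The vector $X$ is conditionally uniform on a down-closed set.*

*Then (a) implies (b), with the same $W$, and (b) implies (c). If $\lambda>0$, the three properties are equivalent. If in addition the process is unmarked, they are also equivalent to $X$ being conditionally uniform on some set.*

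We prove the theorem through two propositions. The first partitions the region.

**Proposition 1.** *The set $\mathcal R(\mathbf y)$ is the disjoint union over $\pi\in\mathsf{PF}_k$ of the possibly empty boxes $B_\pi=\prod_v[\underline x_v(\pi),\overline x_v(\pi))$.*

*Proof.* Given $x$, scan the labels as follows, starting from $S_0=\emptyset$. At step $s$, call $v\notin S_{s-1}$ *eligible* if $x_v<W_v(S_{s-1})$. Add the least eligible label $\sigma(s)$ to form $S_s$.

If $x\in\mathcal R(\mathbf y)$, the scan finishes. Let $\pi_v$ be the first step at which $v$ is eligible. Since $\pi_{\sigma(s)}\le s$, the vector $\pi$ is a parking function. By monotonicity, a label stays eligible until it is chosen. So $\sigma$ obeys (4), and the sets $S_s$ are those of $\pi$. The definition of $\pi_v$ now says that $x\in B_\pi$.

Conversely, let $x\in B_\pi$, and let $S_s$ be the sets of $\pi$. For $v\notin S_{s-1}$, monotonicity shows that $x_v<W_v(S_{s-1})$ exactly when $\pi_v\le s$. By (4) and induction, the scan of $x$ finishes and returns $\pi$. Thus the boxes are disjoint, and they lie in $\mathcal R(\mathbf y)$ by (6). ∎

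The second proposition is the converse. Uniformity by itself controls only the total $Z$. The shape of the support is what separates the marks.

**Proposition 2.** *Let $\lambda>0$, and suppose that $X$ is conditionally uniform. If the supporting sets are down-closed, or if the process is unmarked, then the mass is timing-free.*

*Proof.* By (5), the supporting set agrees with $\mathcal C_\lambda(\mathbf y)$ up to a null set, and $Z(h(x))$ is almost everywhere constant on it. We claim that $\Theta(\cdot\mid h(x))$, as an element of $L^1(\nu)$, is also almost everywhere constant. For an unmarked process this is immediate, because $\Theta=Z$.

In the down-closed case, for almost every $\mathbf y$ the sets $\mathcal C_\lambda(\mathbf y,y)$ are down-closed up to null sets for $\nu$-almost every $y$. The sections of a down-closed set shrink as $x$ increases. By Lemma 2(ii), the function $x\mapsto\Theta(y\mid h(x))$ therefore agrees almost everywhere with a nonincreasing function.

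By Fubini's theorem, almost every pair $x'\le x$ in $\mathcal C_\lambda(\mathbf y)$ satisfies

$$
\Theta(\cdot\mid h(x'))\ge\Theta(\cdot\mid h(x))\qquad\nu\text{-almost everywhere.}
$$

The two sides have the same finite integral, so they are equal. For almost every pair of points of $\mathcal C_\lambda(\mathbf y)$, almost every $x'$ in the box below both is such a partner for each of them. This proves the claim.

Since $\lambda>0$, the image measure in Lemma 2(i) is equivalent to $d\mathbf t$. So $\Theta$ agrees almost everywhere with a function $W$ of the marks alone. Averaging $\Theta$ over i.i.d. times with a positive density gives a measurable, symmetric version of $W$.

For monotonicity, let $h$ have marks $\mathbf z$, and append an event $(t,z')$ after all events of $h$. Almost everywhere,

$$
W(y;\mathbf z,z')=\Theta\big(y\mid h\cup\{(t,z')\}\big)\ge\Lambda(t,y\mid h).
$$

Letting $t\uparrow T$ gives $W(y;\mathbf z,z')\ge W(y;\mathbf z)$. ∎

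*Proof of Theorem 1.* The recipe in (b) chooses a box $B_\pi$ with probability proportional to its volume, and then a uniform point in that box. By Proposition 1, property (b) says that $X$ is conditionally uniform on the down-closed set $\mathcal R(\mathbf y)$. Hence (b) implies (c), and Lemma 3 shows that (a) implies (b). Proposition 2 gives the converses. ∎

For linear processes, the weights are entries of the branching matrix.

**Corollary 1.** *For the Hawkes process (3), put $w_{0v}=a(y_v)$ and $w_{uv}=\rho(y_u,y_v)$. Let $L$ be the $k\times k$ matrix with $L_{vv}=\sum_{u\in\{0,\dots,k\}\setminus\{v\}}w_{uv}$ and $L_{vu}=-w_{uv}$ for $u\ne v$. Then, conditionally and jointly in $v$,*

$$
X_v\stackrel{\mathsf D}{=}\sum_{s=0}^{\pi_v-1}w_{\sigma(s),v}-U_v\,w_{\sigma(\pi_v-1),v},
\qquad
\mathrm P(\pi)=\frac1{\det L}\prod_{v=1}^k w_{\sigma(\pi_v-1),v}. \tag{7}
$$

*Proof.* The side lengths of $B_\pi$ are $w_{\sigma(\pi_v-1),v}$. By Lemma 1, the total volume is the sum over rooted trees of the product of their edge weights. The directed matrix-tree theorem identifies this sum with $\det L$. ∎

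If all weights equal $\rho$, then $\pi$ is uniform and (7) becomes $\rho(\pi-U)$. Sorting recovers (1), now for every $\rho>0$.

With unequal weights, convexity can fail even after sorting within types. For one event of each of two types, the three parking functions give the boxes

$$
[0,w_{01})\times[0,w_{02}),\qquad [0,w_{01})\times[w_{02},w_{02}+w_{12}),\qquad [w_{01},w_{01}+w_{21})\times[0,w_{02}).
$$

When all four weights are positive, their union is L-shaped.

Commensurable weights give a formula that looks even more like (1). Suppose that $w_{uv}=c_vm_{uv}$ with $c_v>0$ and integers $m_{uv}$. Membership of $x$ in $\mathcal R(\mathbf y)$ then depends only on the integers $\hat\pi_v=\lfloor x_v/c_v\rfloor+1$. The condition is that every $S\subsetneq[k]$ has some $v\notin S$ with $\hat\pi_v\le\sum_{u\in S\cup\{0\}}m_{uv}$. Up to a shift by one, this defines the $G$-parking functions of a directed multigraph. Hence $X_v\stackrel{\mathsf D}{=}c_v(\hat\pi_v-U_v)$ jointly in $v$, with $\hat\pi$ a *uniformly* random $G$-parking function.

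## 5. Application to Finite Horizons

The univariate linear cluster has intensity $\lambda_t=g(t)+\sum_{A_v<t}g(t-A_v)$. Let $G(t)=\int_0^tg$. On a finite horizon,

$$
Z(h)=G(T)+\sum_vG(T-t_v),
$$

so its mass depends on timing. We first ask what other clocks can achieve.

**Theorem 2.** *For any marked point process with $\lambda>0$, define*

$$
\tilde\lambda(t,y\mid h)=\lambda(t,y\mid h)\exp\big(Z(h_t)-Z(h_t\cup\{(t,y)\})\big).
$$

*(i) The vector $X^{\tilde\lambda}$ is conditionally uniform on $\mathcal C_{\tilde\lambda}(\mathbf y)$.*

*(ii) If $\gamma$ is a positive clock and $X^\gamma$ is conditionally uniform, then almost everywhere $\gamma/\tilde\lambda$ depends only on $y$ and the marks of $h_t$.*

*(iii) Consider a univariate linear cluster with $g>0$ and $T<\infty$. If $X^\gamma$ has a representation as in Theorem 1(b) for some positive clock $\gamma$, then $\pi=(1,\dots,1)$ almost surely. In particular, no positive clock yields (1) for all $k$.*

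*Proof.* (i) The bound $\tilde\lambda\le\lambda e^{Z(h_t)}$ shows that $\tilde\lambda$ is a clock. Taken in chronological order, the product of the ratios $\lambda/\tilde\lambda$ telescopes to $e^{Z(h)-Z(\emptyset)}$. So (5) is constant on its support.

(ii) By the same computation, (5) is proportional to the product of $\tilde\lambda/\gamma$ over the events. Uniformity makes this product a function of the marks alone, almost everywhere. Dividing the identity for $h_t\cup\{(t,y)\}$ by the identity for $h_t$ proves the claim.

(iii) Write $W(j)$ for the mass function at $j$ events. By (ii), there are constants $c_j$ such that $\gamma=c_j\tilde\lambda$ almost everywhere after $j$ events.

In each dimension, $\mathcal C_\gamma=\mathcal R$ up to a null set. By (6), the section of the $(j+1)$-dimensional region $\mathcal R$ over a point of the $j$-dimensional region is $[0,W(j))$. Lemma 2(ii) therefore gives $\Gamma(T\mid h)=W(j)$ for almost every history with $j$ events.

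Append an event at a later time $s$. For almost every such $h$ and $s$,

$$
W(j+1)\le\Gamma(s\mid h)+c_{j+1}\Big(\int_s^T\lambda(t\mid h)\,dt+G(T-s)\Big).
$$

As $s\uparrow T$, the right side tends to $W(j)$. Thus $W$ is constant, and every box with some $\pi_v\ge2$ is empty. ∎

For the univariate cluster, the clock in (i) is the discounted intensity $e^{-G(T-t)}\lambda_t$. Given $k$ events by time $T$, the sorted values of

$$
\int_0^{A_v}e^{-G(T-t)}\lambda_t\,dt
$$

are therefore exactly uniform on

$$
\Big\{0<x_1<\dots<x_k:\ x_i<\sum_{j=0}^{i-1}r(t_j)\text{ for all }i\Big\},\qquad r(s)=\int_s^Tg(t-s)e^{-G(T-t)}\,dt.
$$

Here $t_0=0$, and $t_j$ is the epoch recovered from $x_1,\dots,x_j$. As $T\to\infty$, we have $r(s)\to\rho e^{-\rho}$ for each $s$, and the constraints become those of Daw's polytope, rescaled.

Although (1) cannot hold exactly on a finite horizon, we can say when it holds approximately. Return to the whole cluster on $(0,\infty)$. Let $\tau$ be its last epoch and $K_T$ its number of events in $(0,T]$. When $\mathrm P(K_T=k)>0$, let $\Delta_k(T)$ be the total variation distance between the law in (1) and the law of the first $k$ compensator points given $K_T=k$. Put

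$$
\delta_k(T)=\mathrm P(\tau>T\mid K=k).
$$

**Theorem 3.** *For each $\rho\in(0,1)$ there are constants $C,c>0$ such that, for every kernel $g\ge0$ with integral $\rho$ and all such $k$ and $T$,*

$$
\delta_k(T)\le\Delta_k(T)\le C\big(\delta_k(T)+e^{-ck}\big).
$$

*For a fixed kernel with $\int_0^\infty t^2g(t)\,dt<\infty$, we have $\Delta_k(T_k)\to0$ as $k\to\infty$ if and only if $k/T_k^2\to0$.*

*Proof.* Consider the set of compensator vectors whose race ends by time $T$. By Lemma 2, it has probability $1$ given $K_T=k$, and probability $1-\delta_k(T)$ under (1). This proves the lower bound.

For the upper bound we use the Poisson branching representation of Hawkes and Oakes (1974). It gives

$$
p_n:=\mathrm P(K=n)=\rho^ne^{-\rho(n+1)}\frac{(n+1)^{n-1}}{n!},\qquad \frac{p_{n+1}}{p_n}\le q:=\rho e^{1-\rho}<1.
$$

Given $K=n$, the randomly labeled family tree is uniform among the trees on $\{0,\dots,n\}$ rooted at $0$. Its edges independently carry i.i.d. delays with density $g/\rho$.

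Let $B=\{K=k\}$ and $B'=\{K_T=k\}$. The total variation distance between $\mathrm P(\cdot\mid B)$ and $\mathrm P(\cdot\mid B')$ is $1-\mathrm P(B\cap B')/\max\{\mathrm P(B),\mathrm P(B')\}$. If $\mathrm P(B')\le\mathrm P(B)$, this equals $\delta_k(T)$. Otherwise it is at most

$$
\frac{\mathrm P(B'\setminus B)}{\mathrm P(B)}\le\sum_{m\ge1}\frac{p_{k+m}}{p_k}\,\delta_{k+m}(T). \tag{8}
$$

To bound this sum, condition on $K=k+m$ and let $\ell$ be the number of leaves, meaning childless vertices. We count the $m$-sets of leaves after whose removal some remaining vertex is born after $T$.

A given $m$-set of nonroot labels consists of leaves with probability $\big((k+1)/(k+m+1)\big)^{k+m-1}$. On that event, the remaining tree is uniform. On the other hand, the last-born vertex is a leaf, so the count is at least $\binom{\ell-1}{m}$ on $\{\tau>T\}$. Taking expectations and multiplying by $p_{k+m}/p_k$ gives

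$$
\frac{p_{k+m}}{p_k}\,\mathrm E\Big[\mathbf 1\{\tau>T\}\binom{\ell-1}{m}\;\Big|\;K=k+m\Big]\le\frac{\big(\rho e^{-\rho}(k+1)\big)^m}{m!}\,\delta_k(T).
$$

Fix $b\in(\rho e^{-\rho},1/e)$. On the event $\{\ell\ge m+b(k+1)\}$, the binomial coefficient is at least $(b(k+1))^m/m!$. These events therefore contribute at most $\delta_k(T)\sum_{m\ge1}(\rho e^{-\rho}/b)^m$ to (8).

It remains to bound the contribution of their complements. With $n=k+m$, the leaves are the nonroot labels absent from the Prüfer code, which consists of $n-1$ independent uniform letters. So $\mathrm E\ell=n(n/(n+1))^{n-1}\ge k/e$, and changing one letter changes $\ell$ by at most one.

Put $\varepsilon=(1/e-b)/3$. If $m\le\varepsilon k$ and $k\ge b/\varepsilon$, then $m+b(k+1)\le k/e-\varepsilon k$. The bounded differences inequality gives

$$
\mathrm P\big(\ell<m+b(k+1)\mid K=k+m\big)\le e^{-\varepsilon^2k}.
$$

These events and all terms with $m>\varepsilon k$ contribute at most $(e^{-\varepsilon^2k}+q^{\varepsilon k})/(1-q)$ to (8). Enlarging $C$ covers the smaller values of $k$, which proves the upper bound.

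For the last assertion, let $m_1$ and $m_2$ be the first two moments of a delay, and let $\mathsf{ht}_k$ be the height of the tree. By Rényi and Szekeres (1967), $\mathsf{ht}_k/\sqrt k$ converges in distribution to a law with unbounded support. If $T_k=O(\sqrt k)$ along a subsequence, the law of large numbers along a deepest path shows that $\delta_k(T_k)$ stays away from zero on that subsequence.

Conversely, some delay exceeds $T/4$ with probability at most $16m_2k/T^2$. Consider a path with at most $T/(2m_1)$ edges, with delays truncated at $T/4$. Their sum has mean at most $T/2$ and variance at most $m_2T/(2m_1)$. By Bennett's inequality, it exceeds $T$ with probability at most $(4em_2/(m_1T))^2$. A union bound over the vertices gives

$$
\delta_k(T)\le\mathrm P\big(\mathsf{ht}_k>T/(2m_1)\big)+O(k/T^2),
$$

which tends to zero when $k/T^2\to0$. ∎

## 6. Application to Nonlinear Hawkes Processes

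Now let $T=\infty$, and consider the cluster version of the nonlinear model of Brémaud and Massoulié (1996):

$$
\lambda_t=\phi(\xi_t),\qquad \xi_t=g(t)+\sum_{A_v<t}g(t-A_v).
$$

Assume that $g$ is positive, integrable and $C^1$ on $(0,\infty)$. Assume also that $\phi$ is continuous on $[0,\infty)$, and that $p(x)=\phi(x)/x$ is positive and bounded on $(0,\infty)$. Theorem 1 turns conditional uniformity into a functional equation for $\phi$ and $g$, which we now solve.

**Theorem 4.** *Suppose that one of the following holds:*

*(A) $\phi$ is Lipschitz and $g'\ne0$ almost everywhere.*

*(B) $g$ is convex and $C^2$ on $[0,\infty)$.*

*Then the compensator points are conditionally uniform if and only if either $\phi$ is linear, or $g(t)=\alpha e^{-\beta t}$ and $\phi(x)/x$ is $\alpha$-periodic. In both cases (1) holds, with $\rho=\int_0^\infty\phi(g(t))\,dt$.*

*Proof.* *Sufficiency.* The linear case is Corollary 1. In the exponential case, put $J(x)=\beta^{-1}\int_0^xp$. Between events, $\frac{d}{dt}J(\xi_t)=-\phi(\xi_t)$. By periodicity, $J(\xi_t)$ jumps by $J(\alpha)=\rho$ at each event, including the initial one. It tends to zero after the last event. So a history with $j$ events has $\Theta=(j+1)\rho$, and Theorem 1 gives (1).

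*The functional equation.* Assume conditional uniformity. By Theorem 1, $\Theta=W(j)$ for almost every history with $j$ events. The functional $H(f)=\int_0^\infty\phi(f(u))\,du$ is continuous on nonnegative $L^1$ functions, because $\phi$ is continuous and $p$ is bounded. Translation is also continuous in $L^1$. So the identity extends to all histories, including those with coinciding times.

Let $\mathcal S$ be the set of finite sums $f=\sum_{i=1}^jg(r_i+\cdot)$ with $j\ge1$ and $r_i\ge0$. Such an $f$ is the future input produced by $j$ events of ages $r_i$, counting the initial event. Adding an event at the present time gives

$$
H(f+g)-H(f)=W(j)-W(j-1).
$$

Letting all $r_i\to\infty$ identifies this constant as $H(g)$. Therefore, for $f\in\mathcal S$ and $n\ge1$,

$$
H(f+g)=H(f)+H(g),\qquad H(f)=H(ng+f)-H(ng). \tag{9}
$$

If $H$ is additive on $\mathcal S$, then $\phi$ is linear. To see this, shift all $r_i$ by $s$ in the identity $H(\sum_ig(r_i+\cdot))=\sum_iH(g(r_i+\cdot))$ and differentiate in $s$. This gives $\phi(\sum_ix_i)=\sum_i\phi(x_i)$ for any finitely many $x_i$ in the range of $g$. That range contains an interval $(0,x_0)$, so the continuous function $\phi$ is additive on $(0,\infty)$, and hence linear.

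*Case (A).* With a bounded Borel version of $\phi'$, equation (9) gives

$$
H(f)=\int_0^1\!\!\int_0^\infty\phi'\big(n(g+\theta f/n)\big)\,f\,du\,d\theta.
$$

As $\varepsilon\to0$, the image of $f\,du$ under $g+\varepsilon f$ converges in total variation to its image under $g$. On a compact interval where $g'\neq0$, this follows from a change of variables and Scheffé's lemma. Finitely many disjoint such intervals carry all but an arbitrarily small part of $f\,du$, which gives the full claim.

It follows that $H(f)=\lim_n\int_0^\infty\phi'(ng)f\,du$. This is additive in $f$, so $\phi$ is linear.

*Case (B): additivity up to a boundary term.* Convexity, positivity and integrability give $g'<0$. Let $\alpha=g(0)$, and fix $f\in\mathcal S$ with $j$ terms, so that $f\le jg$ and $|f'|\le j|g'|$. For $\varepsilon\in[0,1]$, let $u(\varepsilon,\cdot)$ be the inverse of $F=g+\varepsilon f$. Then $\partial_\varepsilon u=-(f/F')(u)$, and

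$$
q_\varepsilon(z)=z\,\partial_z\partial_\varepsilon u(\varepsilon,z)
$$

is jointly continuous on $[0,1]\times(0,\alpha]$. Changing variables in each term of (9) gives

$$
H(f)=n\int_\alpha^{\alpha+f(0)/n}p(nz)\,z\,|\partial_zu(1/n,z)|\,dz-\int_0^\alpha p(nz)\,n\!\int_0^{1/n}q_\varepsilon(z)\,d\varepsilon\,dz. \tag{10}
$$

The first term is $Q_n(f(0))+o(1)$, where

$$
Q_n(x)=\frac{\alpha}{|g'(0)|}\int_0^xp(n\alpha+s)\,ds.
$$

For the second term, let $\eta\in(0,\alpha)$ and $M=u(\varepsilon,\eta)\ge g^{-1}(\eta)$. Then

$$
\int_0^\eta|q_\varepsilon|\,dz=\int_M^\infty F\,\big|(f/F')'\big|\,du\le j\int_M^\infty F\,du+j\int_M^\infty F^2\,(1/|F'|)'\,du\le3j\int_M^\infty F\,du.
$$

The last step uses integration by parts and the inequality $F(R)^2/|F'(R)|\le2\int_R^\infty F$, which holds because $F$ lies above its tangent at $R$. The bound tends to zero with $\eta$, uniformly in $\varepsilon$. Hence $q_\varepsilon\to q_0$ in $L^1(0,\alpha)$, and (10) becomes

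$$
H(f)=Q_n(f(0))-\int_0^\alpha p(nz)q_0(z)\,dz+o(1).
$$

The function $q_0(z)=-z\,\partial_z[(f/g')(g^{-1}(z))]$ is additive in $f$. The $Q_n$ are uniformly Lipschitz, vanish at zero and do not depend on $f$. A subsequence therefore converges pointwise to a Lipschitz function $Q$, and

$$
f\mapsto H(f)-Q(f(0))\quad\text{is additive on }\mathcal S. \tag{11}
$$

Together with (9), this gives $Q(x+\alpha)=Q(x)+Q(\alpha)$ for all $x>0$. So $Q'$ is $\alpha$-periodic.

*Case (B): conclusion.* Put $\kappa(x)=|g'(g^{-1}(x))|$. Apply (11) to a sum of three shifts of $g$, and differentiate in a common shift as before. For almost every $(x_1,x_2,x_3)\in(0,\alpha)^3$,

$$
\phi\Big(\sum_ix_i\Big)-Q'\Big(\sum_ix_i\Big)\sum_i\kappa(x_i)=\sum_i\big(\phi(x_i)-Q'(x_i)\kappa(x_i)\big).
$$

Subtract the same identity at $(x_1',x_2',x_3)$, where $x_1'+x_2'=x_1+x_2$. For almost every admissible $(x_1,x_2,x_1')$, we find that

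$$
Q'(x_1+x_2+x_3)\,\big[\kappa(x_1)+\kappa(x_2)-\kappa(x_1')-\kappa(x_2')\big]
$$

is almost everywhere constant in $x_3\in(0,\alpha)$.

If the continuous function $\kappa$ is not affine, the bracket is nonzero on a nonempty open set. Then $Q'$ is constant over a full period, so $Q$ is linear. By (11), $H$ is additive, and $\phi$ is linear.

If $\kappa$ is affine, then $\kappa(0+)=0$ gives $\kappa(x)=\beta x$, so $g(t)=\alpha e^{-\beta t}$. In this case $H(f)=J(f(0))$, and (9) reads $J(x+\alpha)=J(x)+J(\alpha)$ for $x>0$. Differentiating shows that $p$ is $\alpha$-periodic. ∎

For example, (1) holds exactly for $g(t)=e^{-t}$ and $\phi(x)=x(2+\sin2\pi x)/4$, with $\rho=1/2$. For a power law kernel $g(t)=(1+t)^{-r}$ with $r>1$, it holds only for linear links.

Some regularity of the kernel is needed. Take $g(t)=2^{-\lfloor t\rfloor}$ and the increasing Lipschitz link $\phi(x)=x+(\sin2\pi x-\sin\pi x)/10$. Extend $\xi$ by zero to negative times. Then $\xi_{t+1}-\xi_t/2$ is an integer for almost every $t$, so the two sine terms have equal integrals. The mass is therefore timing-free, and (1) holds with $\rho=2$.

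## 7. A Simulation Algorithm for Multivariate Hawkes Clusters

Corollary 1 allows one to prescribe the number of events of each type.

**Algorithm 1.** The input is a process of the form (3) and marks $y_1,\dots,y_k$ with $\det L>0$.

1. Sample a tree on $\{0,\dots,k\}$ rooted at $0$, with probability proportional to $\prod_vw_{\mathrm{parent}(v),v}$.
2. Recover $\sigma$ and $\pi$ as in Lemma 1.
3. Draw i.i.d. standard uniforms and form $X$ by (7).
4. Run the race for $\lambda$, and return $A=\Psi(X)$.

Step 1 can use the loop-erased walks of Wilson (1996), stepping from $v$ to $u\neq v$ with probability proportional to $w_{uv}$. With $d$ types, only the least remaining threshold of each type can win a step of the race. So Step 4 needs at most $dk$ inversions of monotone scalar functions.

**Proposition 3.** *The output of Algorithm 1 has the conditional law of the epochs given $K=k$ and $Y=\mathbf y$.*

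*Proof.* By Lemma 1 and Corollary 1, Steps 1–3 produce the conditional law of $X$. By Lemma 2, $A=\Psi(X)$ almost surely. ∎

## 8. Discussion and Conclusion

The parking function in (1) comes from one property of the process: the total excitation does not depend on when the events occur. For positive intensities, this property is both necessary and sufficient for a weighted parking function decomposition. It holds for all multivariate and marked linear clusters. It fails on a finite horizon, where discounting restores exact uniformity. For subcritical kernels with a finite second moment, the original law remains asymptotically correct precisely in the range $k=o(T^2)$.

Theorems 3 and 4 are univariate, and their multivariate forms remain open. So does the classification of nonlinear links for irregular kernels, where the step kernel of Section 6 shows that further exceptions occur.
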